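\documentclass[conference]{IEEEtran}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\title{Short Proofs of Full Diversity and Group Decodability for STBCs via Codes over GF(4)}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Prasad and Rajan showed that every design with invertible weight matrices reaches full diversity with independently encoded real symbols, and that words over $\mathbb{F}_4$ at odd Hamming distance give group decodable designs. We give shorter proofs of both theorems. The first, previously proved by induction and the avoidance of roots of determinants, follows from one application of the triangle inequality. The constellations are explicit: for unitary weight matrices they are the digits of base-$Q$ notation. The second follows by taking Kronecker products of Alamouti's identity. Their fast-group-decodable codes are then recovered in a few lines.
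\end{abstract}

\section{Introduction}

A transmitter with $N$ antennas sends a matrix $C\in\mathbb{C}^{N\times N}$ over a quasi-static fading channel $H$, and the receiver sees
\begin{equation*}
Y=CH+W,
\end{equation*}
where $W$ is white Gaussian noise. The finite set of matrices that may be sent is a space-time block code (STBC). It has \emph{full diversity} if the difference of any two distinct codewords is invertible \cite{TSC}. Codes are usually drawn from a \emph{design}
\begin{equation*}
\mathbf{X}=x_1A_1+\dots+x_KA_K,
\end{equation*}
with real symbols $x_j$ and $\mathbb{R}$-linearly independent weight matrices $A_j\in\mathbb{C}^{N\times N}$. Its rate is $R=K/2N$. We write $\mathcal{C}(\mathbf{X},\mathcal{A})$ for the code obtained when the symbol vector ranges over a finite set $\mathcal{A}\subset\mathbb{R}^K$.

Maximum-likelihood (ML) decoding becomes cheaper when many pairs of weight matrices are \emph{Hurwitz-Radon orthogonal}, that is,
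\begin{equation}\label{HR}
A_k^HA_l+A_l^HA_k=\mathbf{0}.
\end{equation}
This underlies multigroup decodable \cite{KhR}, fast-decodable \cite{BHV} and fast-group-decodable \cite{RGYS} codes. In \cite{PR}, Prasad and Rajan constructed such codes on the basis of two theorems, and we reprove both.

The diversity theorem \cite[Theorem~5]{PR} says that if the $A_j$ are invertible, then there are real constellations of any prescribed sizes, one per symbol, that give full diversity. Its proof is an induction on the symbols, with an inner induction on the constellation points and four cases in the inner step. The long version \cite{NR2} keeps the inductive approach. The shortest earlier proof that we know is in \cite[Theorem~1]{NR1}. It scales one PAM constellation at a time, using one induction and three cases, and it is the version invoked in \cite{SrR}. In all of these proofs a parameter is chosen away from the roots of certain determinants, so no constellation is exhibited.

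The decodability theorem \cite[Theorem~8]{PR} attaches a tensor product of Pauli matrices to each word of $\mathbb{F}_2\oplus\mathbb{F}_4^m$, in the spirit of \cite{CRSS}, and turns \eqref{HR} into a parity condition. The matrices are found through Clifford algebras. The proof sorts them into Hermitian and skew-Hermitian ones, matches their multiplication up to sign with addition over $\mathbb{F}_4$, and applies the sorting to a product.

This paper contributes the following.
\begin{itemize}
\item The diversity theorem is proved by a single inequality, with no induction, cases, determinants or polynomials. The proof also gives explicit PAM constellations and a lower bound on the singular values of all codeword differences.
\item The two companion results \cite[Theorems~4 and~6]{PR} are obtained without induction. So is a scaling that works for all PAM sizes at once, whose existence was suggested in \cite[Example~7]{NR1}.
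\item The decodability theorem is read off from one Kronecker factorization. Neither the Hermitian classification nor the multiplication law is needed.
\item The fast-group-decodable codes of \cite{PR} are recovered, with their decoding complexity and with explicit full-diversity constellations.
\end{itemize}

The tools are classical. The estimate in Theorem~\ref{Diversity} is the one behind Cauchy's bound on the roots of a polynomial; see \cite{HT} for matrix versions. Separating the layers of a code by powers of one number, possibly transcendental, is the device of El Gamal and Damen \cite{ED}. Multiplying signs across Kronecker factors is standard for Pauli matrices \cite{CRSS} and for amicable and anti-amicable matrices \cite{Leo}. Our contribution is the use of these tools to shorten the proofs. No result of the cited papers is assumed.

Section~\ref{Prelim} fixes the terminology. Sections~\ref{DivSec} and~\ref{F4Sec} prove the two theorems, Section~\ref{FGDSec} applies them, and Section~\ref{Disc} compares the proofs.

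\noindent\textbf{Notation:} $A^H$ is the conjugate transpose, $\otimes$ the Kronecker product, $\|\cdot\|$ the Euclidean norm and $\|\cdot\|_F$ the Frobenius norm. We put $i=\sqrt{-1}$, $[Q]=\{1,\dots,Q\}$ and $s[Q]=\{s,2s,\dots,Qs\}$. The field $\mathbb{F}_4$ is $\{0,1,\omega,\omega^2\}$.

\section{Preliminaries}\label{Prelim}

\begin{definition}[\cite{PR}]
A design is \emph{$g$-group decodable} if its symbols can be split into $g$ non-empty groups so that \eqref{HR} holds whenever $x_k$ and $x_l$ lie in different groups. It is \emph{fast-decodable} if some subset of its symbols forms a $g$-group decodable design with $g>1$. It is \emph{fast-group-decodable} if it is $g$-group decodable with $g>1$ and one of the groups is fast-decodable.
\end{definition}

The link with decoding is direct. The ML metric $\|Y-\mathbf{X}H\|_F^2$ is a quadratic polynomial in the symbols, and for $k\ne l$ the coefficient of $x_kx_l$ is
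\begin{equation}\label{cross}
\operatorname{tr}\big(H^H(A_k^HA_l+A_l^HA_k)H\big).
\end{equation}
If this vanishes across groups, the metric is a sum of one function per group. Independently encoded groups can then be decoded separately. The same holds for a subset of the symbols once the others have been fixed.

\section{Full Diversity by Positional Notation}\label{DivSec}

In base $Q$, a change in one digit outweighs all possible changes in the lower digits. The same is true when the digits multiply unitary matrices, and a larger base handles arbitrary invertible matrices. The following theorem contains \cite[Theorem~5]{PR}.

\begin{theorem}\label{Diversity}
Let $\mathbf{X}=\sum_{j=1}^Kx_jA_j$ have invertible weight matrices, and let $Q_1,\dots,Q_K$ be positive integers with maximum $Q$. Let $a>0$ and $b$ be the smallest and the largest among the singular values of all the $A_j$. Put
\begin{equation*}
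t=1+(Q-1)\,b/a,\qquad \mathcal{A}_j=t^{j-1}[Q_j].
\end{equation*}
Then $|\mathcal{A}_j|=Q_j$, and $\mathcal{C}(\mathbf{X},\mathcal{A}_1\times\dots\times\mathcal{A}_K)$ has full diversity. In fact $\|Dv\|\ge a$ for every difference $D$ of two distinct codewords and every unit vector $v$.
\end{theorem}
\begin{IEEEproof}
Let $k$ be the last position in which the two symbol vectors differ. Then $D=\sum_{j\le k}d_jt^{j-1}A_j$, with integers $|d_j|\le Q-1$ and $d_k\neq0$. Since $a\le\|A_jv\|\le b$ and $(Q-1)b=a(t-1)$, the triangle inequality gives
\begin{equation*}
\|Dv\|\ \ge\ a\,t^{k-1}-a(t-1)\sum_{j=1}^{k-1}t^{j-1}\ =\ a .
\end{equation*}
Hence $D$ is invertible.
\end{IEEEproof}

For unitary weight matrices $a=b=1$, so the base is $t=Q$ and every difference has $|\det D|\ge1$. Each $\mathcal{A}_j$ is a regular PAM constellation, and it may be shifted to have mean zero without changing any difference.

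This completes the proof of the diversity theorem. The rest of the section is for situations in which some constellations are prescribed, or the spacings should be nearly equal. The last non-zero term again decides the matter, now as a leading coefficient. Root avoidance of this kind is used in \cite{NR1} and \cite[Theorem~2]{NR2} to add one layer; we apply it to all layers together.

\begin{theorem}\label{Layers}
Let $\mathcal{C}_0,\dots,\mathcal{C}_n$ be $N\times N$ full-diversity STBCs. For all but finitely many $t\in\mathbb{C}$, the sums $C_0+tC_1+\dots+t^nC_n$ given by any two distinct tuples in $\mathcal{C}_0\times\dots\times\mathcal{C}_n$ have an invertible difference.
\end{theorem}
\begin{IEEEproof}
If the tuples last differ in position $k$, the difference is $D_0+tD_1+\dots+t^kD_k$ with $D_k$ invertible. Its determinant is a polynomial in $t$ with leading coefficient $\det D_k\neq0$. So each of the finitely many pairs of tuples excludes finitely many $t$.
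\end{IEEEproof}

The next statement contains \cite[Theorems~4 and~6]{PR}.

\begin{corollary}
Let the $A_j$ be invertible, and suppose that given constellations for $x_1,\dots,x_l$ yield a full-diversity code $\mathcal{C}_0$ from $\sum_{j\le l}x_jA_j$. Then the remaining symbols have PAM constellations of any prescribed sizes $Q_j$ for which the whole code has full diversity. The hypothesis holds for arbitrary real constellations if $A_1,\dots,A_l$ are unitary and pairwise Hurwitz-Radon orthogonal.
\end{corollary}
\begin{IEEEproof}
Apply Theorem~\ref{Layers} to $\mathcal{C}_0$ and the codes $\mathcal{C}_{j-l}=\{uA_j:u\in[Q_j]\}$ for $j>l$, and choose $t>0$. In the last case, $D=\sum_{j\le l}d_jA_j$ satisfies $D^HD=(\sum_j d_j^2)I_N$.
\end{IEEEproof}

\begin{corollary}\label{AllSizes}
Let the $A_j$ be invertible. For all but countably many $t>0$, the constellations $t^{j-1}[Q_j]$ give full diversity for every choice of $Q_1,\dots,Q_K$. If the entries of the $A_j$ are algebraic, every transcendental $t>0$ has this property.
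\end{corollary}
\begin{IEEEproof}
Apply Theorem~\ref{Layers} to $\mathcal{C}_{j-1}=\{uA_j:u\in[Q_j]\}$. Each of the countably many choices of sizes excludes finitely many $t$. In the algebraic case these are roots of non-zero polynomials with algebraic coefficients.
\end{IEEEproof}

\section{Group Decodability via Hamming Distance}\label{F4Sec}

Label the four weight matrices of the Alamouti code \cite{Ala} as in \cite{PR}:
\begin{align*}
P_0&=\begin{pmatrix}1&0\\0&1\end{pmatrix}, &
P_1&=\begin{pmatrix}0&i\\i&0\end{pmatrix},\\
P_\omega&=\begin{pmatrix}i&0\\0&-i\end{pmatrix}, &
P_{\omega^2}&=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\end{align*}
A real combination $S=\sum_\xi x_\xi P_\xi$ has the form $\left(\begin{smallmatrix}u&w\\-\bar w&\bar u\end{smallmatrix}\right)$, so $S^HS=(\sum_\xi x_\xi^2)I_2$. Comparing coefficients shows that each $P_\xi$ is unitary and that
\begin{equation}\label{swap}
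P_\xi^HP_\eta=-P_\eta^HP_\xi\quad\text{for }\xi\ne\eta .
\end{equation}
The scalars $1$ and $i$, viewed as $1\times1$ matrices, obey the same rule. Also $\operatorname{tr}(P_\xi^HP_\eta)=0$ for $\xi\neq\eta$, by inspection.

For a word $y=[\lambda,\xi_1,\dots,\xi_m]\in\mathbb{F}_2\oplus\mathbb{F}_4^m$, with $\lambda$ read as $0$ or $1$, define the unitary matrix
\begin{equation*}
A(y)=i^\lambda P_{\xi_1}\otimes\dots\otimes P_{\xi_m}.
\end{equation*}
This is the matrix $\varphi^{-1}(y)$ of \cite{PR}. Let $d(y,z)$ be the number of coordinates in which $y$ and $z$ differ. In characteristic $2$ this is the Hamming weight of $y+z$. The following theorem contains \cite[Theorem~8]{PR} and the criterion \cite[Proposition~5]{PR}.

\begin{theorem}\label{Parity}
The matrices $A(y)$ are linearly independent over $\mathbb{R}$, and $A(y)$, $A(z)$ are Hurwitz-Radon orthogonal if and only if $d(y,z)$ is odd. Thus, if distinct words $y_1,\dots,y_K$ are split into $g$ non-empty groups, with words of different groups at odd distance, then $\sum_jx_jA(y_j)$ is a $2^m\times2^m$ design that is $g$-group decodable with these groups.
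\end{theorem}
\begin{IEEEproof}
For $z=[\mu,\eta_1,\dots,\eta_m]$ we have
\begin{equation}\label{factor}
A(y)^HA(z)=\big(\overline{i^\lambda}\,i^\mu\big)\,
P_{\xi_1}^HP_{\eta_1}\otimes\dots\otimes P_{\xi_m}^HP_{\eta_m}.
\end{equation}
By \eqref{swap}, exchanging $y$ and $z$ negates exactly those factors in which the words differ. Therefore
\begin{equation*}
A(z)^HA(y)=(-1)^{d(y,z)}A(y)^HA(z).
\end{equation*}
Both sides are non-zero, so this proves the criterion.

The trace of \eqref{factor} is $2^mi^{\mu-\lambda}$ if $\xi_k=\eta_k$ for all $k$, and zero otherwise. Its real part is thus non-zero only for $y=z$. So the $A(y)$ are orthogonal for the real inner product $\operatorname{Re}\operatorname{tr}(A^HB)$, and hence independent.
\end{IEEEproof}

\section{The Fast-Group-Decodable Codes}\label{FGDSec}

We now recover the codes of \cite[Section~VI-A]{PR}. Let $m\ge1$ and $h=2^{m-1}$. Fix distinct non-zero $\alpha,\beta\in\mathbb{F}_4$, and choose $\epsilon\in\{0,1\}$ so that $m+\epsilon$ is odd. Consider the two binary cubes
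\begin{equation*}
U=\{0\}\times\{0,\alpha\}^m,\qquad
V=\{\epsilon\}\times\{\beta,\alpha+\beta\}^m .
\end{equation*}
Split $U$ into $\mathcal{S}_A$ and $\mathcal{S}_B$ according as $\alpha$ occurs an even or an odd number of times among the last $m$ coordinates. Split $V$ into $\mathcal{S}_C$ and $\mathcal{S}_D$ in the same way, using $\alpha+\beta$. Obtain $\mathcal{S}_E$ from $\mathcal{S}_A$ by changing the first coordinate to $1$. These five sets are disjoint and have $h$ words each.

\begin{proposition}\label{Cubes}
Words from two different sets among $\mathcal{S}_A,\mathcal{S}_B,\mathcal{S}_C,\mathcal{S}_D$ are at odd distance. So are a word of $\mathcal{S}_A$ and a word of $\mathcal{S}_E$.
\end{proposition}
\begin{IEEEproof}
Within a binary cube, two words are at odd distance exactly when their parities differ. A word of $U$ and a word of $V$ are at distance $m+\epsilon$. A word of $\mathcal{S}_A$ and a word of $\mathcal{S}_E$ differ in the first coordinate and in an even number of others.
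\end{IEEEproof}

For $4h<K\le2^{2m+1}$, form a design of rate $R=K/4h$ from all of $U\cup V$, from $e=\min(h,K-4h)$ words of $\mathcal{S}_E$, and from any $r=K-4h-e$ further words. By Proposition~\ref{Cubes} and Theorem~\ref{Parity}, it is fast-decodable, and it is fast-group-decodable when $R\le5/4$, that is, when $r=0$.

\begin{theorem}
Let $M=q^2$ with $q\ge2$ an integer, and let the $j$th symbol of this design take values in $q^{j-1}[q]$. The code has full diversity, and it can be ML decoded by examining
\begin{equation*}
(3+q^{-e})\,M^{2^{m-2}(4R-3)-0.5}
\end{equation*}
candidates.
\end{theorem}
\begin{IEEEproof}
Full diversity is Theorem~\ref{Diversity} with $a=b=1$. To decode, fix the $r$ further symbols. By \eqref{cross}, the symbols of $\mathcal{S}_A$ then separate from the rest. Once the $e$ symbols of $\mathcal{S}_E$ are fixed as well, $\mathcal{S}_B$, $\mathcal{S}_C$ and $\mathcal{S}_D$ separate from each other. In each of the four groups, enumerate $h-1$ symbols. For $H\ne\mathbf{0}$ the metric is a convex parabola in the last symbol, so its best value is found by rounding the vertex to the nearest PAM point. The total is
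\begin{equation*}
q^r\big(q^{h-1}+3q^{e+h-1}\big)=(3+q^{-e})\,q^{K-3h-1},
\end{equation*}
and $(K-3h)/2=2^{m-2}(4R-3)$.
\end{IEEEproof}

Up to the lower-order term, which is dropped in \cite{PR}, this is the complexity stated there. When $h$ and $K$ are even, one may instead pair the symbols within each set and use arbitrary complex constellations of size $M$. The same search without rounding then gives the other exponent of \cite{PR}, namely $2^{m-2}(4R-3)$. Full diversity is not asserted for arbitrary constellations.

\section{Discussion}\label{Disc}

\begin{table}[t]
\centering
\caption{Proofs of the diversity theorem}
\label{Compare}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|c|c|l|c|}
\hline
Proof & Inductions & Cases & Tool & Explicit\\
\hline
\cite{PR} & 2 & 4 & determinant roots & no\\
\cite{NR1} & 1 & 3 & determinant roots & no\\
Theorem~\ref{Diversity} & none & none & triangle inequality & yes\\
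\hline
\end{tabular}
\end{table}

The larger simplification is that of the diversity theorem, summarized in Table~\ref{Compare}. Because the proof uses no determinants, it applies unchanged to tall weight matrices of full column rank. The earlier proof of the decodability theorem was already elementary, and the gain there is that its intermediate propositions are replaced by the single factorization \eqref{factor}. That argument uses $\mathbb{F}_4$ only as an alphabet of four letters.

Like the theorem it proves, Theorem~\ref{Diversity} concerns diversity and not coding gain. Its constellations have very unequal energies, and the bound $\|Dv\|\ge a$ holds before power normalization. Corollary~\ref{AllSizes} allows $t$ to be arbitrarily close to $1$, which removes the imbalance but gives no lower bound on the determinants. Finding constellations with large coding gain for these designs is a separate problem that we have not treated.

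\end{document}
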